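\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\newcommand{\lcopy}{{\vdash}}
\newcommand{\rcopy}{{\dashv}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Beh}{\mathbf{Beh}}
\newcommand{\ann}{\mathtt{ann}}
\newcommand{\rev}{\mathtt{reverse}}

\title{Two-way runs drawn in chronological order are planar}
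\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguy\~{\^e}n, No\^us and Pradic proved that planar two-way transducers,
deterministic or reversible, compute exactly the first-order transductions.
We give a short, self-contained proof. An accepting run of any deterministic
two-way transducer becomes planar and reversible when its visits to each
position are drawn in the order in which they happen. This removes the need for
streaming string transducers and their normal forms. In the other direction, a
parity count replaces the topological argument.
\end{abstract}

\section{Introduction}

This paper is about two-way transducers whose transitions can be drawn without
crossings once the states are listed from top to bottom in a fixed order.
\citet{Hines} proposed the restriction for automata, and \citet{NNP} determined
its expressive power. We give a simpler proof of their theorem, starting from
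the following picture.

\begin{example}\label{ex:intro}
On the left, a machine with forward states $p,r$ and a backward state $q$
traverses a factor $abc$. Its steps on $b$ cross each other. On the right is the
same run, with each vertex replaced by its rank in time among the visits to its
column.
\begin{center}
\begin{tikzpicture}[xscale=1.4,yscale=0.8,inner sep=2pt,>=stealth]
  \foreach \i in {0,1,2,3} {
    \node (p\i) at (\i,2) {$p$};
    \node (q\i) at (\i,1) {$q$};
    \node (r\i) at (\i,0) {$r$};
    \node (A\i) at (\i+5,2) {$1$};
    \node (B\i) at (\i+5,1) {$2$};
    \node (C\i) at (\i+5,0) {$3$};
  }
  \foreach \x/\l in {0.5/a,1.5/b,2.5/c,5.5/a,6.5/b,7.5/c}
    \node[anchor=base] at (\x,-0.9) {$\l$};
  \node at (4,1) {$\longmapsto$};
  \draw[->] (p0) -- (p1);  \draw[->] (p1) -- (r2);
  \draw[->] (r2) to[out=0,in=0] (q2);
  \draw[->] (q2) -- (q1);
  \draw[->] (q1) to[out=180,in=180] (r1);
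  \draw[->] (r1) -- (p2);  \draw[->] (p2) -- (p3);
  \draw[->] (A0) -- (A1);  \draw[->] (A1) -- (A2);
  \draw[->] (A2) to[out=0,in=0] (B2);
  \draw[->] (B2) -- (B1);
  \draw[->] (B1) to[out=180,in=180] (C1);
  \draw[->] (C1) -- (C2);  \draw[->] (C2) -- (A3);
\end{tikzpicture}
\end{center}
\end{example}

The crossings always disappear in this way. The new picture above a letter
depends on the rest of the input, but only through the behaviours of the machine
on the prefix and on the suffix. When these range over an aperiodic monoid, a
planar machine can compute them. This gives the harder implication of the
theorem.

\begin{theorem}[\citealp{NNP}]\label{thm:main}
For a partial function $f\colon\Sigma^*\rightharpoonup\Gamma^*$, these conditions
are equivalent:
\begin{enumerate}
\item[(i)] $f$ is a first-order transduction;
\item[(ii)] some planar deterministic two-way transducer computes $f$;
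\item[(iii)] some planar reversible two-way transducer computes $f$.
\end{enumerate}
\end{theorem}

As in the original paper, (i) means that $f$ is computed by a deterministic
two-way transducer with an aperiodic monoid of behaviours. The name is justified
by a theorem of \citet{CD}. Our proof starts from this definition and uses no
outside result.

The statement for languages follows. A language is star-free exactly when a
finite aperiodic monoid recognizes it \citep{Sch}. Such a monoid gives a one-way
automaton with aperiodic behaviours, and conversely the language of a two-way
automaton is recognized by its monoid of behaviours. Ignoring outputs in
Theorem~\ref{thm:main} therefore yields:

\begin{corollary}[\citealp{NNP}]
Planar deterministic two-way automata and planar reversible two-way automata
both recognize exactly the star-free languages.
\end{corollary}

\paragraph{Plan of the paper}
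Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:aperiodic} proves
(ii)$\Rightarrow$(i), and Section~\ref{sec:planarize} proves
(i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) holds by
definition.

\subsection{Related work}

\paragraph{The original proof}
For (i)$\Rightarrow$(iii), \citet{NNP} import two decomposition theorems. The
first is a normal form of \citet[Lemma~4.8]{BDK}, which rests on the
characterization of first-order transductions by aperiodic streaming string
transducers \citep{FKT,DJR}. It ends in a register machine, which must then be
translated back into a two-way machine. We replace this whole round trip by the
redrawing of Example~\ref{ex:intro} (Lemma~\ref{lem:chrono}). The second is the
theorem of \citet{KR}, of which we prove the case we need
(Lemma~\ref{lem:mealy}).

For (ii)$\Rightarrow$(i), the original proof shows that planar transitions
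compose by a topological argument, which its authors describe as somewhat
informal. They expect a combinatorial proof to be cumbersome;
Lemma~\ref{lem:parity} is a short one. The later work of \citet{PP} on planar
diagrams also treats this point geometrically. We know of no other proof of
Theorem~\ref{thm:main}. Its closest algebraic relative is the theorem of
\citet{Auinger} that Jones monoids generate all finite aperiodic monoids.

\paragraph{Ideas taken from earlier work}
The list of visits to a position is the classical crossing sequence, which goes
back to the work of \citet{RS} and \citet{Shep}. Drawing these visits in levels
is standard \citep[see e.g.][]{BGMP}. Annotating the input to prepare a simpler
machine is an idea found in \citet{BDK} for register machines and in \citet{BS}
for two-way machines. Our contribution is the observation that this drawing
already is a planar reversible transducer, together with the parity proof of
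Lemma~\ref{lem:parity}. The latter imitates the usual proof of the Jordan curve
theorem for polygons.

The other steps are adapted from known arguments. The proof of
Theorem~\ref{thm:aperiodic} is an elementary form of an argument with Green's
relations sketched by \citet{NNP}. The product in Lemma~\ref{lem:comp} is due to
\citet{DFJL}, and \citet{NNP} saw that it preserves planarity. The machine of
Lemma~\ref{lem:reset} is a variant of their machine for two states.
Lemma~\ref{lem:mealy} follows the local divisor induction of \citet{DKS}.
Annotating in two opposite passes is the method of \citet{EM}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations}
Alphabets are finite and do not contain the end markers $\lm$ and $\rmk$. We
write $\Sigma_{\lm\rmk}$ for $\Sigma\cup\{\lm,\rmk\}$ and $\varepsilon$ for the
empty word. The model below is that of \citet{NNP}, phrased in terms of diagrams.

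\begin{definition}
Let $Q$ be a finite set of states with a direction map
$\rho\colon Q\to\{-1,1\}$. A state $q$ is \emph{forward} if $\rho(q)=1$ and
\emph{backward} otherwise. It has a \emph{left port} $(q,-1)$ and a
\emph{right port} $(q,1)$. The port $(q,-\rho(q))$ is its \emph{entrance}, and
the other is its \emph{exit}.

A \emph{transition} is a set of edges from entrances to exits, labelled by output
words, with at most one edge leaving each entrance. It is \emph{reversible} if
its edges are pairwise disjoint. We write $q\xrightarrow{v}r$ for an edge from
the entrance of $q$ to the exit of $r$, and omit $v$ when it is empty.

A \emph{deterministic two-way transducer} (2DFT) $\cT=(Q,\rho,q_0,F,\delta)$ has
a forward initial state $q_0$, a set $F$ of final states, and a transition
$\delta(a)$ for each $a\in\Sigma_{\lm\rmk}$. It is a \emph{2RFT} if all its
transitions are reversible.
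\end{definition}

For a nonempty word $v=a_1\dots a_n$ over $\Sigma_{\lm\rmk}$, the graph $\cG(v)$
has vertex set $Q\times\{0,\dots,n\}$, arranged in \emph{columns} $0,\dots,n$.
Its $i$-th \emph{cell} is a copy of $\delta(a_i)$, with left ports in column
$i-1$ and right ports in column $i$. The ports of $\cG(v)$ itself are the
vertices of column $0$ (left) and column $n$ (right). Every vertex has at most
one outgoing edge, and the following rule holds.
\begin{itemize}
\item[$(*)$] A forward vertex can be entered only through the cell on its left
and left only through the cell on its right. For a backward vertex the sides are
exchanged.
\end{itemize}
The \emph{run} on $w\in\Sigma^*$ is the maximal path of $\cG(\lm w\rmk)$ starting
at $(q_0,0)$. It is \emph{accepting} if it reaches a final state in the last
column. In that case $\cT(w)$ is the concatenation of its labels; otherwise
$\cT(w)$ is undefined. By $(*)$ we may assume that final states are forward.

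\begin{lemma}\label{lem:path}
A path $\pi$ from an entrance of $\cG(v)$ to an exit of $\cG(v)$ repeats no
vertex and meets the outer columns only at its ends. In each cell, every port
visited by $\pi$ lies on exactly one of the edges of $\pi$ in that cell.
\end{lemma}

\begin{proof}
The entrances of $\cG(v)$ have no incoming edge and its exits have no outgoing
edge. A repeated vertex would trap $\pi$ in a cycle. Each end of $\pi$ borders a
single cell. Every other vertex of $\pi$ borders two, and by $(*)$ it is entered
through one and left through the other.
\end{proof}

\begin{definition}
Given a total order on $Q$, list the left ports in decreasing order and then the
right ports in increasing order. Two edges \emph{cross} if their four ends are
distinct and alternate in this list. A transition is \emph{planar} if no two of
its edges cross. A 2DFT is \emph{planar} if one order makes $\delta(a)$ planar
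for all $a\in\Sigma$. It is \emph{fully planar} if one order does so for all
$a\in\Sigma_{\lm\rmk}$.
\end{definition}

The list goes clockwise around a cell drawn with the least state on top. Shifting
it cyclically does not change which edges cross. We shall assume only planarity
in Section~\ref{sec:aperiodic} and obtain full planarity in
Section~\ref{sec:planarize}. So Theorem~\ref{thm:main} holds whether or not the
end markers are constrained.

\section{Planar 2DFTs have aperiodic behaviours}\label{sec:aperiodic}

We first extend $\delta$ to words. For nonempty $v$, the transition $\delta(v)$
has one edge for each path from an entrance of $\cG(v)$ to an exit, labelled by
the output of that path. The transition $\delta(\varepsilon)$ consists of the
edges $q\to q$. In a 2RFT every vertex of $\cG(v)$ has at most one incoming edge,
so $\delta(v)$ is reversible.

The \emph{behaviour} $\beta(v)$ is $\delta(v)$ with its labels erased. Cutting
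paths at the column between $u$ and $v$ shows that $\beta(uv)$ depends only on
$\beta(u)$ and $\beta(v)$. Hence behaviours form a finite monoid and $\beta$ is a
morphism. We put $\Beh(\cT)=\beta(\Sigma^*)$.

\begin{definition}
A finite monoid is \emph{aperiodic} if the powers of each of its elements are
eventually constant. A \emph{first-order transduction} is a partial function
computed by a 2DFT $\cT$ for which $\Beh(\cT)$ is aperiodic.
\end{definition}

\begin{lemma}\label{lem:parity}
Fix an order on $Q$. If every letter of $v$ has a planar transition, then
$\delta(v)$ is planar.
\end{lemma}

\begin{proof}
The edges of $\delta(\varepsilon)$ are nested, so let $v$ be nonempty. Take two
edges of $\delta(v)$ with four distinct ends, given by paths $\pi$ and $\pi'$.
These paths are disjoint, since paths that meet have the same exit.

For a vertex $z=(q,i)$ outside $\pi$, let $h(z)$ count the vertices of $\pi$
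above it, that is, those $(p,i)$ with $p<q$. Let $z,z'\notin\pi$ be two ports of
one cell, or two ports of $\cG(v)$. The number of ports between them that lie on
$\pi$ is $h(z)+h(z')$ if they are on opposite sides, and $|h(z)-h(z')|$ if they
are on the same side. So it is even exactly when $h(z)\equiv h(z')\pmod 2$.

Apply this to an edge $zz'$ of $\pi'$. By Lemma~\ref{lem:path}, the ports of its
cell that lie on $\pi$ are paired up by edges of $\pi$. None of these edges
crosses $zz'$, so an even number of those ports lie between $z$ and $z'$. Thus
$h$ has constant parity along $\pi'$.

Now apply it to the two ends of $\pi'$, as ports of $\cG(v)$. An even number of
the two ends of $\pi$ lie between them, so our two edges do not cross.
\end{proof}

\begin{theorem}\label{thm:aperiodic}
If $\cT$ is a planar 2DFT, then $\Beh(\cT)$ is aperiodic.
\end{theorem}

\begin{proof}
Fix $w\in\Sigma^+$. A left-to-left path of $\cG(w^n)$ is also one of
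$\cG(w^{n+1})$. So the set of left-to-left edges of $\beta(w^n)$ increases with
$n$, and is eventually constant. The same goes for right-to-right edges.

The left-to-right edges of $\beta(w^n)$ form a partial map $t_n$ on forward
states. It is nondecreasing by Lemma~\ref{lem:parity}, because $p<q$ and
$t_n(p)>t_n(q)$ would give a crossing. A path that traverses $w^{n+1}$ begins by
traversing the prefix $w^n$ and ends by traversing the suffix $w^n$. So the
domain and the image of $t_n$ decrease with $n$, and are eventually constant.
From then on $t_n(p)=t_n(q)$ implies $t_{n+1}(p)=t_{n+1}(q)$, since paths that
have met stay together. So the partition of the domain into fibres of $t_n$ is
eventually constant too.

These data determine a nondecreasing map: it sends its $k$-th fibre to the $k$-th
element of its image. Hence $t_n$ is eventually constant. Right-to-left edges are
symmetric, so $\beta(w)^n=\beta(w^n)$ is eventually constant.
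\end{proof}

\section{Aperiodic 2DFTs can be made planar and reversible}\label{sec:planarize}

Let $\cP$ be the class of partial functions computed by fully planar 2RFTs. It
remains to prove the following.

\begin{theorem}\label{thm:planarize}
Every first-order transduction belongs to $\cP$.
\end{theorem}

We deduce it from three lemmas, each proved in its own subsection. For a morphism
$\varphi\colon\Delta^*\to M$ into a finite monoid, let $\ann_\varphi$ be the
function that replaces the $i$-th letter of a word $a_1\dots a_n$ by the triple
\[
\bigl(\varphi(a_1\dots a_{i-1}),\;a_i,\;\varphi(a_{i+1}\dots a_n)\bigr).
\]

\begin{lemma}\label{lem:comp}
The class $\cP$ is closed under composition.
\end{lemma}

\begin{lemma}\label{lem:ann}
If $M$ is aperiodic, then $\ann_\varphi\in\cP$.
\end{lemma}

Given a 2DFT $\cT$, take two fresh letters $\lcopy,\rcopy$. Extend
$\beta\colon\Sigma^*\to\Beh(\cT)$ to a morphism $\varphi$ with
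$\varphi(\lcopy)=\varphi(\rcopy)=1$, and put
$\widehat w=\ann_\varphi(\lcopy w\rcopy)$. Thus $\widehat w$ has one letter for
each cell of $\cG(\lm w\rmk)$.

\begin{lemma}\label{lem:chrono}
For every 2DFT $\cT$ there is a fully planar 2RFT $\cU$ such that
$\cU(\widehat w)=\cT(w)$ for all $w\in\Sigma^*$, one side being defined exactly
when the other is.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:planarize}]
Suppose that $\Beh(\cT)$ is aperiodic. Then $\cT$ is the composite of
$w\mapsto\lcopy w\rcopy$, $\ann_\varphi$ and $\cU$. A transducer with a single
forward state computes the first function, so it is in $\cP$. So are the other
two, by Lemmas~\ref{lem:ann} and~\ref{lem:chrono}. Lemma~\ref{lem:comp}
concludes.
\end{proof}

\subsection{Composing two machines}

To compose two machines, we widen the run of the first into a ribbon and use the
ribbon as the tape of the second.

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
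Let $\cT_1=(Q,\rho_1,q_0,F_1,\delta_1)$ and $\cT_2=(R,\rho_2,r_0,F_2,\delta_2)$
be fully planar 2RFTs, with $\cT_2$ reading the outputs of $\cT_1$. Prefix $\lm$
to the label of the edge of $\delta_1(\lm)$ that leaves $q_0$, if any. Append
$\rmk$ to the labels of the edges of $\delta_1(\rmk)$ that reach $F_1$. An
accepting run of $\cT_1$ on $w$ now spells $\lm\,\cT_1(w)\,\rmk$.

\emph{Construction.} The new machine has states $Q\times R$, direction
$\rho_1(q)\rho_2(r)$, initial state $(q_0,r_0)$ and final states $F_1\times F_2$.
Each port $z=(q,i)$ of $\cT_1$ becomes a \emph{block} of ports
$z_r=((q,r),i)$, for $r\in R$. For every edge of $\delta_1(a)$, from $z$ to $z'$
with label $v$, put into $\delta(a)$ a copy of $\delta_2(v)$ with the left port
of $r$ at $z_r$ and its right port at $z'_r$. The port $z_r$ is an entrance
exactly when $r$ is forward, and $z'_r$ is an exit exactly when $r$ is forward.
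So the copy respects entrances and exits. The copies are reversible and pairwise
disjoint, so $\delta(a)$ is a reversible transition.

\emph{Correctness.} By reversibility, the run of $\cT_1$ on $w$ is a finite path
forming a whole connected component of its graph. The new machine therefore stays
in the blocks along this path, and cannot accept unless $\cT_1$ does. Suppose
that $\cT_1$ accepts, with successive labels $v_1,\dots,v_m$. Along its run lie
copies of $\delta_2(v_1),\dots,\delta_2(v_m)$, glued end to end. So the new run
is the run of $\cT_2$ on $v_1\cdots v_m=\lm\,\cT_1(w)\,\rmk$, with each passage
through a factor $v_k$ contracted to one step. The new machine thus computes
$\cT_2\circ\cT_1$.

\emph{Planarity.} Order the pairs $(q,r)$ by $q$. Break ties by the order of $R$
when $q$ is forward, and by the opposite order when $q$ is backward. Then the
blocks are intervals of ports, arranged like the ports of $\cT_1$. A crossing
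between two different copies would therefore give a crossing in $\delta_1(a)$.
Moreover, the block of an entrance lists $R$ in decreasing order, and the block
of an exit lists $R$ in increasing order. So the ports of a single copy of
$\delta_2(v)$ appear in their original order, up to a cyclic shift. This copy has
no crossing, by Lemma~\ref{lem:parity}.
\end{proof}

\begin{remark}
The opposite order at backward states is needed. With the plain lexicographic
order named by \citet{NNP}, a U-turn of $\cT_1$ with empty output produces a
crossing as soon as $|R|\geq2$.
\end{remark}

\subsection{Annotating with an aperiodic monoid}

A \emph{Mealy machine} has a finite state set $P$, an initial state $p_0$, a map
$p\mapsto pa$ on $P$ for each input letter $a$, and output letters
$\lambda(p,a)$. It reads its input from left to right. On reading $a$ in state
$p$, it writes $\lambda(p,a)$ and moves to $pa$. Maps on $P$ act on the right, so
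$xy$ means $x$ followed by $y$.

\begin{lemma}\label{lem:reset}
If every letter of a Mealy machine acts as the identity or as a constant map,
then its function is in $\cP$.
\end{lemma}

\begin{proof}
Take a forward state $p^\rightarrow$ and a backward state $p^\leftarrow$ for each
$p\in P$, and one more forward state $s$, which is both initial and final. Order
them so that $p^\leftarrow$ immediately follows $p^\rightarrow$ and $s$ comes
last. The transitions are as follows, where $p$ ranges over $P$.
\[
\begin{array}{l|lll}
a\text{ acting as the identity}
  & p^\rightarrow\xrightarrow{\lambda(p,a)}p^\rightarrow
  & p^\leftarrow\to p^\leftarrow & s\to s\\
\text{any other }a\text{, with constant value }t
  & p^\rightarrow\xrightarrow{\lambda(p,a)}p^\leftarrow
  & t^\leftarrow\to s & s\to t^\rightarrow\\[2pt]
\lm & & p_0^\leftarrow\to s & s\to p_0^\rightarrow\\[2pt]
\rmk & p^\rightarrow\to p^\leftarrow & & s\to s
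\end{array}
\]
All are reversible. The edges in the first row are nested. An edge
$p^\rightarrow\to p^\leftarrow$ joins adjacent ports, so it crosses nothing. The
edges $s\to t^\rightarrow$ and $t^\leftarrow\to s$ do not cross, because their
ends come in the order $(s,-1),(t^\rightarrow,1),(t^\leftarrow,1),(s,1)$. Thus
the machine is fully planar.

Call the letters of the last three rows \emph{stops}. Let $bub'$ be a factor of
the tape whose only stops are $b$ and $b'$, and let $t$ be the value of $b$
(with $t=p_0$ for $\lm$). The transducer passes $b$ into state $t^\rightarrow$
and reads $ub'$, writing what the Mealy machine writes. It goes back over $u$ in
state $t^\leftarrow$, turns at $b$, and traverses $u$ once more in state $s$.
Then it passes $b'$, and either starts on the next such factor or accepts.
\end{proof}

\begin{lemma}\label{lem:mealy}
Let $M$ be an aperiodic monoid of maps on $P$, whose unit is the identity map. If
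every letter of a Mealy machine with state set $P$ acts as an element of $M$ or
as a constant map, then its function is in $\cP$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, for all $P$ at once. The case $|M|=1$ is
Lemma~\ref{lem:reset}. Otherwise, pick $c$ in a minimal generating set of $M$,
and let $N$ be the submonoid generated by the other generators. Then $c\neq1$ and
$|N|<|M|$. Let $X$ be the monoid consisting of $N$ and all constant maps on $P$.
We use the same symbol for a letter and for its action. For each letter
$a\notin X$, write $a$ as a product of generators and cut at the last $c$. This
gives $a=a'ca''$ with $a'\in M$ and $a''\in N$.

We represent the current state as $px$, with $p\in Pc$ and $x\in X$. Initially
$x$ is the constant map with value $p_0$, and $p$ is arbitrary. On reading $a$,
we update
\[
(p,x)\longmapsto
\begin{cases}
(p,\;xa) & \text{if } a\in X,\\
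(pxa'c,\;a'') & \text{otherwise.}
\end{cases}
\]
In both cases the represented state becomes $pxa$. The update of $x$ does not
involve $p$. So the function is a composite of two Mealy machines. The first
maintains $x$ and rewrites $a$ as $(x,a)$. The second maintains $p$ and rewrites
$(x,a)$ as $\lambda(px,a)$.

The letters of the first machine act on $X$ as constants or as right
multiplications by elements of $N$. These multiplications form an aperiodic
monoid with at most $|N|<|M|$ elements.

The letters of the second machine act on $Pc$ as constants or as restrictions of
maps $m\in M$ with $Pcm\subseteq Pc$. These restrictions form an aperiodic
monoid. It has at most $|cM|$ elements, since $cm$ determines the restriction of
$m$. Finally $|cM|<|M|$, because $1\notin cM$. Indeed, if $cm=1$ then $c$ is a
permutation, and $c^{n+1}=c^n$ forces $c=1$.

The induction hypothesis applies to both machines, and Lemma~\ref{lem:comp}
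concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ann}]
Define two Mealy machines with state set $M$ and initial state $1$. The first,
$g$, reads $a$ in state $x$, writes $(x,a)$ and moves to $x\varphi(a)$. The
second, $g'$, reads $(x,a)$ in state $y$, writes $(x,a,y)$ and moves to
$\varphi(a)y$. Both compute functions in $\cP$, by Lemma~\ref{lem:mealy}, and
\[
\ann_\varphi=\rev\circ g'\circ\rev\circ g .
\]
The reversal of words is in $\cP$ as well. Take states $1<2<3$, with only $2$
backward, $1$ initial and $3$ final, and the planar reversible transitions
\[
\delta(\lm)=\{1\to1,\ 2\to3\},\quad
\delta(a)=\{1\to1,\ 2\xrightarrow{a}2,\ 3\to3\},\quad
\delta(\rmk)=\{1\to2,\ 3\to3\}.
\]
Now apply Lemma~\ref{lem:comp}.
\end{proof}

\subsection{Redrawing a run in chronological order}

\begin{proof}[Proof of Lemma~\ref{lem:chrono}]
Let $Q$ be the state set of $\cT$. The states of $\cU$ are $1<2<\dots<|Q|$, with
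the odd ones forward and the even ones backward. State $1$ is initial and final,
and the only edge on each end marker is $1\to1$.

Suppose that $\cT$ accepts $w$. By Lemma~\ref{lem:path}, its run visits each
column at most $|Q|$ times, and each outer column exactly once. By $(*)$, the
visits to a column alternate between forward and backward states, starting with
a forward one. So renaming the $k$-th visit to column $j$ as $(k,j)$ preserves
directions. Let $D_i(w)$ be the set of labelled steps of the run in cell $i$,
renamed in this way. If $\cT$ does not accept $w$, let $D_i(w)$ be empty.

\emph{$D_i(w)$ is a planar reversible transition.} Its edges are pairwise
disjoint, by Lemma~\ref{lem:path}. Let $e$ be one of them, and consider the ports
of the cell that have been visited when the step $e$ has just been taken. They
are the left ports $k,\dots,1$ and the right ports $1,\dots,\ell$, for some
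$k,\ell\geq0$. They therefore form an interval in the list of ports. This
interval contains both ends of $e$ and no end of any later step in the cell. So
$e$ crosses no later step.

\emph{$D_i(w)$ depends only on the $i$-th letter $(x,a,y)$ of $\widehat w$.} This
letter determines the transition in cell $i$, and the behaviours of the two parts
of the tape on either side of it. These behaviours are $\beta(\lm)x$ and
$y\beta(\rmk)$, except that the left part is empty when $a=\lcopy$ and the right
part is empty when $a=\rcopy$. They tell us whether, and in which state, the run
first reaches the cell. Each time it leaves the cell, they tell us whether and in
which state it returns, or whether it accepts instead. So $(x,a,y)$ determines
whether the run accepts, and the chronological list of its steps in the cell. In
an accepting run, each visit to a side of the cell is an end of exactly one step
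in this list. The list therefore determines the renaming too.

We may thus define the transition of $\cU$ on the $i$-th letter of $\widehat w$
to be $D_i(w)$. Letters that occur in no $\widehat w$ get the empty transition.
Then $\cU$ is a fully planar 2RFT. If $\cT$ accepts $w$, the edges of $\cU$ over
$\widehat w$ form the renamed run of $\cT$. It leads from state $1$ on the left
to state $1$ on the right, with output $\cT(w)$. If $\cT$ does not accept $w$,
then $\cU$ is blocked on the first letter of $\widehat w$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding perspectives}

Lemma~\ref{lem:chrono} does not use aperiodicity. Once the input is annotated,
every 2DFT can be simulated by a fully planar 2RFT with the same number of
states. All the cost of planarity lies in computing the annotation.

That cost is large here. The induction of Lemma~\ref{lem:mealy} may call
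Lemma~\ref{lem:reset} exponentially many times in $|M|$, and composition
multiplies the numbers of states. We have not tried to reduce it. It would be
interesting to know how many states a planar transducer really needs to compute
$\ann_\varphi$ for an aperiodic monoid of a given size.

\end{document}
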